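\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\hy}{\hat y}
\newcommand{\vt}{\vartheta}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Positivity and indecomposability in higher rank]
{Positivity and indecomposability in cluster algebras of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


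\begin{abstract}
Fock and Goncharov predicted that the elements of the canonical basis of a cluster algebra are indecomposable positive elements. For the theta basis this is known in rank 2. We prove that it fails in every connected cluster algebra of infinite mutation type: there one theta function can dominate an arbitrarily large multiple of another in all clusters at once. This answers a question of Mandel.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

This paper deals with the half of the Fock--Goncharov positivity conjecture that was left standing by the rank~2 counterexample of Lee, Li and Zelevinsky \cite{llz2}. Let $B=(b_{ij})$ be a skew-symmetrizable $n\times n$ integer matrix. Take the seed with exchange matrix $B$, cluster $x_1,\dots,x_n$ and principal coefficients $y_1,\dots,y_n$ \cite{fz4}. The \emph{upper cluster algebra} $\UU(B)$ consists of the rational functions that are Laurent polynomials over $\ZZ[y_1^{\pm1},\dots,y_n^{\pm1}]$ in every cluster obtained from this seed by mutations.

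\begin{definition}
\label{def:positive}
A nonzero element is \emph{positive} if its expansion in every cluster has nonnegative integer coefficients. A positive element is \emph{decomposable} if it is a sum of two positive elements, and \emph{indecomposable} otherwise.
\end{definition}

We call $B$ \emph{wild} if some matrix in its mutation class has $|b_{ij}b_{ji}|>4$ for some $i,j$. A matrix that is not wild is clearly mutation-finite. The converse holds when $B$ is connected and $n\ge3$ \cite{fst}.

The conjecture \cite[Conjecture~4.1]{fg} contains two predictions: every indecomposable positive element belongs to the canonical basis, and every element of that basis is indecomposable. In rank~2 both hold when $B$ is not wild \cite{sz}, and the first is false when $B$ is wild \cite{llz2}. The second survives in all rank~2 algebras, because the \emph{greedy elements} of \cite{llz1} are indecomposable and form a basis.

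In arbitrary rank the canonical basis is provided by the \emph{theta functions} of Gross, Hacking, Keel and Kontsevich \cite{ghkk}, which are the greedy elements when $n=2$ \cite{cgmmrsw}. There is one for each $m\in\ZZ^n$, and it has the form
\[
\vt_m=x^m F_m(\hy_1,\dots,\hy_n),\qquad \hy_j=y_j\prod_i x_i^{b_{ij}},
\]
where $F_m$ is a power series with nonnegative integer coefficients and constant term~$1$. If $B$ has a reddening sequence, for example if $B$ is acyclic, then every $F_m$ is a polynomial and the $\vt_m$ form a basis of $\UU(B)$ consisting of positive elements \cite[Proposition~0.14]{ghkk}. In general $\vt_m$ expands as a formal series in each cluster, and, as in \cite{mandel}, we then apply Definition~\ref{def:positive} to formal series.

Mandel \cite{mandel} proved that the theta functions become exactly the indecomposable positive elements once positivity is also imposed in a larger collection of formal charts. He left open whether they are indecomposable in the original sense of Fock and Goncharov, where only clusters are used. We show that rank~2 is the only wild case in which they all are.

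\begin{theorem}
\label{th:decomposable}
Let $B$ be connected and wild, with $n\geq3$. Then infinitely many theta functions $\vt_m$ are decomposable. If $B$ has a reddening sequence, these theta functions and their summands lie in $\UU(B)$.
\end{theorem}

Together with known results in the opposite direction, this gives a classification.

\begin{corollary}
\label{cor:classification}
Let $B$ be connected. Suppose that $B$ is acyclic, or that $B$ is skew-symmetric, has a reddening sequence and is not of type $X_6$. Then all theta functions are indecomposable if and only if $n\le2$ or $B$ is mutation-finite.
\end{corollary}

The extra hypotheses are needed only for the ``if'' part, which we do not settle for the remaining mutation-finite matrices.

Theorem~\ref{th:decomposable} comes from an inequality between two theta functions.

\begin{theorem}
\label{th:domination}
Let $B$ be connected and wild, with $n\ge3$. After a suitable change of the initial seed, there are nonempty open cones $U\subset\RR^n$ and $\Gamma\subset\RR^n_{>0}$ with the following property. For every $u\in U\cap\ZZ^n$ we have $\vt_u\in\UU(B)$, and for every integer $N\ge1$ the difference
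\begin{equation}
\label{eq:difference}
\vt_{u-Ba}-N\,y^a\,\vt_u
\end{equation}
is positive for all but finitely many $a\in\Gamma\cap\ZZ^n$.
\end{theorem}

The theorem applies already to the rank~3 path quiver with one simple and one triple arrow. It has three immediate consequences.
\begin{enumerate}
\item The element \eqref{eq:difference} is positive, has the same leading term as $\vt_{u-Ba}$, and is smaller in every cluster. So the minimality property that defines greedy elements in rank~2 fails for theta functions in every connected wild algebra of higher rank.
\item If $\det B\neq0$, then a positive proportion of all $m\in\ZZ^n$ give decomposable theta functions. In this case we may also take $u\in B\ZZ^n$, which gives decomposable theta functions on the cluster $\mathcal X$-variety.
\item If $B$ has a reddening sequence, we may substitute arbitrary Laurent monomials in frozen variables for the $y_j$. Thus Theorem~\ref{th:decomposable} then holds for all geometric coefficients, with frozen variables inverted, and in the coefficient-free case. This covers all Grassmannians of infinite mutation type, since they have reddening sequences \cite{ms}.
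\end{enumerate}

Mandel's charts are indexed by the generic points $Q\in\RR^n$, and each cluster corresponds to an open cone of such points, its \emph{chamber}. By his theorem, \eqref{eq:difference} must have a negative coefficient in some chart. Our task is to confine these charts to a region that the clusters do not see.

\begin{lemma}
\label{lem:key}
The seed and the cones in Theorem~\ref{th:domination} can be chosen so that, for each $u\in U\cap\ZZ^n$, we have $\vt_u\in\UU(B)$ and there is a closed cone $K\subset\RR^n$ with the following properties. It contains no chamber, and for every $N$ and all but finitely many $a\in\Gamma\cap\ZZ^n$, the expansion of \eqref{eq:difference} at every generic $Q\notin K$ has nonnegative coefficients.
\end{lemma}

Lemma~\ref{lem:key} is proved in Section~\ref{sec:proofs} by comparing broken lines. There are three ingredients.
\begin{itemize}
\item A rank~2 inequality (Proposition~\ref{prop:rank2}). It controls the infinitely many broken lines of $\vt_u$ by finitely many coefficients of another function. The idea is to trade lines that are trapped near $u$ for lines that run the other way around the origin.
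\item A region of $\RR^n$ that contains only the walls of a wild rank~2 subdiagram (Proposition~\ref{prop:clean}). The cone $K$ lies in its closure.
\item A construction of broken lines that makes any finite set of the relevant coefficients of $\vt_{u-Ba}$ large at the same time (Lemma~\ref{lem:funnel}). This is the step that needs a third direction.
\end{itemize}

The sense of rotation of a planar broken line was used in \cite{cgmmrsw}, and following a monomial backward along a ray is an argument from \cite{ghkk,mandel}. Proposition~\ref{prop:clean} is an analogue of Asai's description of walls near a presilting cone \cite{asai}. Lemma~\ref{lem:local-theta} is an easy instance of the freezing and extension results of \cite{qin,cmmm}. We prove the versions that we need.

\section{Scattering diagrams and broken lines}
\label{sec:recall}

This section collects the material from \cite{ghkk} that we use.

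Choose positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$, and put $\pair va=\sum_i d_iv_ia_i$. Then $\pair{Ba}{a'}=-\pair{Ba'}{a}$. Let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, and write $\hy^a=x^{Ba}y^a$. The monomial $x^vy^a$ has \emph{exponent} $v$ and \emph{degree} $\sum_i a_i$. All our series have degrees bounded below and finitely many terms of each degree. We write $[z]F$ for the coefficient of a monomial $z$ in $F$. Inequalities between series are meant coefficientwise.

A point of $\RR^n$ is \emph{generic} if it lies on no rational hyperplane. A \emph{generic point of} a rational hyperplane is one that lies on no other. Suppose that a line with rational direction passes through a generic point, or transversally through a generic point of a rational hyperplane. Then it lies in no rational hyperplane, so it meets rational hyperplanes only at their generic points. We use this without further comment.

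A \emph{wall} is a rational polyhedral cone $\mathfrak d$ of codimension one in a hyperplane $a^\perp$, where $a\in\ZZ^n_{\ge0}$ is primitive, together with a function $f\in1+\hy^a\ZZ[[\hy^a]]$. Crossing it from the side $\pair{\cdot}{a}>0$ to the other side fixes the $y_i$ and acts by
\[
x^v\longmapsto x^vf^{\pair va/d(a)},\qquad d(a)=\gcd(d_1a_1,\dots,d_na_n).
\]
The wall is \emph{outgoing} if $Ba\notin\mathfrak d$. The \emph{cluster scattering diagram} $\DD$ consists of the walls $(e_i^\perp,1+\hy_i)$ and of outgoing walls, finitely many of which are nontrivial up to any given degree. It is determined, up to equivalence, by \emph{consistency}: the composition of the wall-crossings along a path depends only on its endpoints. For a generic point $P$ of $a^\perp$, let $f_P$ be the product of the functions of the walls through $P$. A \emph{family} is a collection of series $\Phi=(\Phi_Q)$, indexed by the generic points $Q$ and related by wall-crossing. Sums and products of families are families.

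A \emph{broken line} is a piecewise linear path with finitely many pieces that comes from infinity. Each piece carries a monomial $z$ and is traversed with velocity $-v$, where $v$ is the exponent of $z$. The first monomial is the \emph{source}. A bend takes place at a generic point $P$ of a hyperplane $a^\perp$, and replaces $z$ by $z\hy^{a'}$ with $a'$ a positive multiple of $a$. Its weight is
\[
[\hy^{a'}]\,f_P^{|\pair va|/d(a)},
\]
which is required to be nonzero. The weight of the line is the product of the weights of its bends. Let $\vt(z)_Q$ be the weighted sum of the final monomials of the broken lines with source $z$ that end at $Q$. We put $\vt_m=\vt(x^m)$, so that $\vt(x^my^a)=y^a\vt_m$.

\begin{theorem}[\cite{ghkk}, 1.13, 2.10, 3.5, 3.6, 4.4, 4.9, 6.4, 7.1]
\label{th:ghkk}
\leavevmode
\begin{enumerate}
\item Each $f_P$ is a product of binomials $1+\hy^{ka}$ with $k\ge1$. If $a=e_i$, then $1+\hy_i$ is one of them.
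\item Each $\vt(z)$ is a family, and $\vt_{m+m'}\le\vt_m\vt_{m'}$.
\item The chamber of a cluster is the interior of its $g$-vector cone, and it meets no nontrivial wall. The initial chamber is $\RR^n_{>0}$. If a family equals $\varphi\in\UU(B)$ there, then its value in any other chamber is the Laurent expansion of $\varphi$ in the corresponding cluster, up to an invertible monomial change of variables.
\item Cluster monomials are theta functions, indexed by their $g$-vectors. If $\vt_m$ is a Laurent polynomial in the initial chamber, then $\vt_m\in\UU(B)$.
\item A change of the initial seed permutes the functions $y^a\vt_m$, and alters their expansions in a given cluster by a common monomial change of variables.
\end{enumerate}
\end{theorem}

Thus a nonzero family is positive when it is nonnegative in the chamber of every cluster.

\begin{lemma}
\label{lem:transport}
Let $\Phi$ be a family and $z$ a monomial with exponent $v$. Let $Q$ and $Q+tv$ be generic, with $t>0$. Then
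\begin{equation}
\label{eq:transport}
[z]\Phi_Q=[z]\Phi_{Q+tv}+\sum_i\kappa_i\,[z_i]\Phi_{Q_i},
\end{equation}
where the sum is finite, $\kappa_i>0$, the $Q_i$ are generic points between $Q$ and $Q+tv$, and $z_i=z\hy^{-a_i}$ has smaller degree than $z$. The triples $(\kappa_i,z_i,Q_i)$ depend on $\Phi$ only through a lower bound for its degrees. Moreover, for $t$ large, $[z]\vt(z')_{Q+tv}$ is $1$ if $z=z'$ and $0$ otherwise.
\end{lemma}

\begin{proof}
Only finitely many walls can affect the coefficient of $z$. Move from $Q+tv$ to $Q$. When we cross $a^\perp$ at $P$, the monomials that contribute to $z$ are the $z\hy^{-a'}$ with $a'$ a nonnegative multiple of $a$. Their exponents all have pairing $\pair va$ with $a$. Since we move in the direction $-v$, they are multiplied by $f_P^{|\pair va|/d(a)}\ge1$. This gives \eqref{eq:transport}, with one term for each possible last bend of a broken line with final monomial $z$. For $t$ large there is no possible last bend beyond $Q+tv$, which gives the last claim.
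\end{proof}

\section{Broken lines in a wild rank 2 diagram}
\label{sec:rank2}

In this section we assume that
\begin{equation}
\label{eq:wild-pair}
b_{12}=b>0,\qquad b_{21}=-c,\qquad bc>4 .
\end{equation}
Put $I=\{1,2\}$ and $J=\{3,\dots,n\}$, and regard $\RR^I$ and $\RR^J$ as coordinate subspaces of $\RR^n$. Write $v_I$ and $v_J$ for the components of $v$, and $\bar v=(v_1,v_2)\in\RR^2$.

A wall in $a^\perp$ is \emph{local} if $a_J=0$. The local walls are the preimages under $v\mapsto\bar v$ of the walls of the rank~2 diagram $\bar\DD$ of the upper left block of $B$. This follows from uniqueness by setting $y_k=0$ for $k\in J$; see \cite[Theorem~33]{muller}. We let $\bar\DD$ act on monomials $z=x^vy^a$ in all the variables, using the \emph{local exponent} $\bar z=\bar v$. This defines \emph{local families} $\Phi[q]$ and local theta functions $\bar\vt(z)[q]$. They depend only on the ray through the generic point $q\in\RR^2$, and Lemma~\ref{lem:transport} applies to them.

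For $a\in\RR^I$ put
\[
W(a)=-\overline{Ba}=(-ba_2,\,ca_1).
\]
The walls of $\bar\DD$ are the vertical axis with the function $1+\hy_1$, the horizontal axis with the function $1+\hy_2$, and rays $\RR_{\ge0}W(a)$ in the open second quadrant. A bend by $\hy^a$ subtracts $W(a)$ from the local exponent. Everywhere in the closed second quadrant, $W(a)$ is a positive multiple of the point where the bend takes place.

The \emph{slope} of a point $q=(-p,r)$ with $p>0$ is $\sigma(q)=r/p$. It increases clockwise. The roots of $b\sigma^2-bc\sigma+c$ are irrational and satisfy $1/b<\sigma_-<\sigma_+<c$. Let $\II$ be the open sector $\sigma_-<\sigma(q)<\sigma_+$. Then $W(a)\in\II$ exactly when $a\in\ZZ_{>0}^I$ is an imaginary root, that is, $ca_1^2-bca_1a_2+ba_2^2<0$. The function
\[
\tau(\sigma)=c-\frac{\sigma}{b\sigma-1}\qquad(\sigma>1/b)
\]
is increasing, fixes $\sigma_\pm$, and satisfies $\tau(\sigma)>\sigma$ between them.

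The next result is \cite[Theorem~1(a)]{gl}, transferred to $\bar\DD$ by the change of lattice described there.

\begin{theorem}[Gr\"afnitz--Luo]
\label{th:dense}
If $a\in\ZZ^I_{>0}$ and $W(a)\in\II$, then $\hy^a$ has a positive coefficient in the function on the ray through $W(a)$.
\end{theorem}

Along a planar broken line, the determinant $\det(\bar z,q)$ of the local exponent and the position is constant. The line turns counterclockwise about the origin if it is positive, and clockwise if it is negative. A \emph{broken segment} is defined like a broken line, except that it starts on a given ray. Up to dilation, it amounts to an interval of angles and a monomial $z$ on each ray $q$ of that interval, such that $z$ changes only by bends and $\det(\bar z,q)$ keeps the appropriate sign.

We use two consequences of positivity. First, let $\gamma$ and $\gamma'$ turn in the same direction through the same interval of angles. Multiplying their monomials ray by ray gives a broken segment $\gamma\gamma'$, whose weight is at least the product of the two weights. Indeed, the determinants add, and so do the powers to which the wall functions are raised. Second, for a local family $\Phi\ge0$,
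\begin{equation}
\label{eq:concatenate}
[z]\Phi[q]\ \ge\ [z_0]\Phi[q_0]\cdot\sum_\gamma\operatorname{weight}(\gamma),
\end{equation}
where $\gamma$ runs over the broken segments from $q_0$ to $q$ with first monomial $z_0$ and last monomial $z$. This follows from \eqref{eq:transport} by induction on the degree of $z$, after sorting the segments by their last bend.

\begin{lemma}
\label{lem:trap}
Suppose that a broken line leaves the point $q$ with local exponent $e$, and that the cone spanned by $q$ and $-e$ lies in the closed left half-plane. Then the line stays in this cone from then on.
\end{lemma}

\begin{proof}
The line moves inside the cone until its next bend. That bend lies in the closed second quadrant, so it adds to $-e$ a positive multiple of the current position. The new cone is therefore contained in the old one.
\end{proof}

\begin{lemma}
\label{lem:one-turn}
Let $\gamma$ be a clockwise broken line whose source has local exponent $v$. Suppose that $v$ and the endpoint $q$ lie in the open left half-plane. Then either $\gamma$ stays in that half-plane, or it passes through the right half-plane exactly once. In the second case $\sigma(v)>1/b$ and $\sigma(q)<\tau(\sigma(v))$.
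\end{lemma}

\begin{proof}
Suppose that $\gamma$ crosses the upper vertical half-axis, and let $(-p_1,r_1)$ be its local exponent just afterwards. Then $p_1>0$. All bends so far have subtracted vectors that lie clockwise from $v$, so $r_1/p_1\le\sigma(v)$.

To cross the right horizontal half-axis, $\gamma$ needs $r_1>0$. It leaves that half-axis with local exponent $(p_2,r_1)$, where $p_2\le br_1-p_1$. To cross the lower vertical half-axis it needs $p_2>0$, whence $\sigma(v)\ge r_1/p_1>1/b$. It leaves with local exponent $(p_2,-r_2)$, where $r_2\le cp_2-r_1$. Thus
\[
\frac{r_2}{p_2}\le c-\frac{r_1}{br_1-p_1}=\tau(r_1/p_1)\le\tau(\sigma(v)).
\]
By Lemma~\ref{lem:trap}, $\gamma$ then remains in the left half-plane, at slopes below $r_2/p_2$.
\end{proof}

The following is the main result of this section.

\begin{proposition}
\label{prop:rank2}
Let $\Sigma_1\subset\II$ be an open sector, and let $z$ be a monomial with $\bar z\in\Sigma_1$. Let $\YY$ be a finite set of monomials whose local exponents are not parallel to $\bar z$. Then there exist
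\begin{itemize}
\item a closed rational sector $\Sigma\subset\Sigma_1$ with $\bar z$ in its interior;
\item a decomposition $\bar\vt(z)[q]=T[q]+R[q]$ with $T,R\ge0$ and $T[q]=0$ for $q\notin\Sigma$;
\item a finite set $\FF$ of pairs $(q_0,z_0)$, where $q_0\in\Sigma_1$ is generic, $\bar z_0\ne0$, and $z_0=zY\hy^{a}$ with $Y\in\YY\cup\{1\}$ and $a\in\ZZ^I$;
\end{itemize}
with the following property. If $\Phi\ge0$ is a local family and $[z_0]\Phi[q_0]\ge C$ for all $(q_0,z_0)\in\FF$, then for all generic $q$ and all $Y\in\YY$,
\begin{equation}
\label{eq:rank2}
\Phi[q]\ge \tfrac12 C\,R[q],\qquad \Phi[q]\ge C\,Y\,T[q].
\end{equation}
\end{proposition}

\begin{proof}
Write $u=\bar z$. We prove the second inequality for $\sigma(q)<\sigma(u)$. The other side follows by the reflection $(q_1,q_2)\mapsto(-q_2,-q_1)$, which exchanges $b$ with $c$ and reverses the sense of rotation. Each side imposes finitely many smallness conditions on the sectors chosen below, and we impose all of them.

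\smallskip
\noindent\textbf{Step 1: auxiliary vectors.}
Let $Y\in\YY$ and $v=\bar Y$, and suppose that $\det(v,u)<0$. For an integer $\lambda>0$ put $w=\lambda u-v$. Then $\det(w,u)>0$. Fix $\lambda$ so large that $w\in\II$ and $\tau^{-1}(\sigma(w))<\sigma(u)$. Write $w=(-p',r')$ and put
\[
r=cp'-r',\qquad p=br-p',\qquad \tilde w=(-p,r).
\]
Then $p,r>0$ and $\tau(\sigma(\tilde w))=\sigma(w)$. Hence $\tilde w\in\II$ and $\det(\tilde w,u)<0$.

\smallskip
\noindent\textbf{Step 2: the sectors.}
Choose generic rays $q_\pm$ in $\Sigma_1$ with $\sigma(q_-)<\sigma(u)<\sigma(q_+)$. Take them so close to $u$ that the following holds on the closed sector between them, for each $Y\in\YY$. The functions $\det(v,\cdot)$ and $\det(u+v,\cdot)$ have the sign of $\det(v,u)$. If this sign is negative, then also
\begin{equation}
\label{eq:signs}
\det(w,\cdot)>0,\qquad\det(\tilde w,\cdot)<0,\qquad\det((1+\lambda)u+\tilde w,\cdot)<0 .
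\end{equation}
Let $\Sigma$ be a closed rational sector between $q_-$ and $q_+$ with $u$ in its interior.

Now choose generic rays $q'_\pm$ in $\Sigma$ on the two sides of $u$. Let $R$ be the contribution to $\bar\vt(z)$ of the lines that reach $q'_-$ or $q'_+$ before bending, and let $T$ be the contribution of the others. If a line counted by $T$ bends, then its first bend subtracts a lattice vector $W_1$ that lies between $q'_-$ and $q'_+$ and is not parallel to $u$. As $q'_\pm$ approach $u$, the minimal length of such a vector tends to infinity. By Lemma~\ref{lem:trap} the line then stays in the cone spanned by $W_1$ and $W_1-u$. Its final local exponent is $u-W$, where $W$ lies in that cone and is at least as long as $W_1$.

We may therefore fix $q'_\pm$ so that all lines counted by $T$ stay in $\Sigma$, and so that $W-(1+\lambda)u$ lies in the interior of $\Sigma$ for all such $W$ and all the $\lambda$ of Step~1.

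Put $(q'_-,z)$ and $(q'_+,z)$ in $\FF$. By \eqref{eq:concatenate}, $\Phi$ dominates $C$ times each of the two corresponding parts of $R$. This proves the first inequality in \eqref{eq:rank2}.

For the second, fix $Y\in\YY$ and a generic $q\in\Sigma$ with $\sigma(q)<\sigma(u)$. The lines counted by $T[q]$ turn counterclockwise from $u$ to $q$.

\smallskip
\noindent\textbf{Step 3: the case $\det(v,u)>0$.}
Put $(q_+,zY)$ in $\FF$. Given a line counted by $T[q]$, carry $zY$ from $q_+$ to the ray $u$, and then follow the line with all its monomials multiplied by $Y$. This is a counterclockwise broken segment of at least the same weight. Now apply \eqref{eq:concatenate}.

\smallskip
\noindent\textbf{Step 4: the case $\det(v,u)<0$.}
Put $(q_-,zY)$ in $\FF$. The straight clockwise segment from $q_-$ to $q$ gives $[zY]\Phi[q]\ge C$, which accounts for the straight line in $T[q]$.

Let $z'\ne z$ be a monomial of $T[q]$, with $\bar z'=u-W$. Put
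\[
X=x_1^{\lambda u_1}x_2^{\lambda u_2},\qquad V=W-(1+\lambda)u.
\]
Multiply the lines ending with $z'$ by $X$. We get counterclockwise lines with source $zX$, of at least the same weight. Their final monomial $z'X$ has local exponent $-V$, so they can be continued to every ray between $q$ and $V$. The coefficient of $z'X$ in a local family does not change across the ray $V$, because $-V$ is parallel to that ray. Hence, for a generic ray $q^*$ in $\Sigma$ slightly counterclockwise from $V$,
\begin{equation}
\label{eq:switch}
[z'X]\,\bar\vt(zX)[q^*]\ \ge\ [z']\,T[q].
\end{equation}
The lines $\gamma$ counted on the left are \emph{clockwise}, since $\det(-V,q^*)<0$. They start in the direction $u$ and end at a smaller slope. By Lemma~\ref{lem:one-turn} each of them passes through the right half-plane exactly once.

Define a clockwise segment $\gamma'$ from $q_-$ around the origin to $q^*$ as follows. It starts with the monomial
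\[
Z=YX^{-1}\hy_1^{-p'}\hy_2^{-r},\qquad \bar Z=\tilde w.
\]
It bends by $\hy_2^{\,r}$ on the right horizontal half-axis, which gives the local exponent $(p',r)$. It then bends by $\hy_1^{\,p'}$ on the lower vertical half-axis, which gives the monomial $YX^{-1}$ with local exponent $-w$. Both bends have weight $1$. The sign conditions hold by \eqref{eq:signs} and because $p',r>0$.

Put $(q_-,zXZ)$ in $\FF$; this pair depends on neither $q$ nor $z'$. Given $\gamma$, carry $zXZ$ clockwise from $q_-$ to the ray $u$, as \eqref{eq:signs} allows, and then follow $\gamma\gamma'$. We arrive at $q^*$ with the monomial $z'Y$. Every ray $q''$ between $q^*$ and $q$ lies counterclockwise from $W$, so
\[
\det(u-W+v,\,q'')<\det(u+v,\,q'')<0 .
\]
We can therefore continue clockwise to $q$ without bending. Distinct lines $\gamma$ give distinct segments, of at least the same weight. By \eqref{eq:concatenate} and \eqref{eq:switch}, $[z'Y]\Phi[q]\ge C\,[z']T[q]$.
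\end{proof}

\section{Walls near a wild pair}
\label{sec:walls}

We first choose the initial seed. For $k\in J$ let $\bb_k=(b_{1k},b_{2k})$, the local exponent of $\hy_k$.

\begin{definition}
\label{def:admissible}
The matrix $B$ is \emph{admissible} if \eqref{eq:wild-pair} holds and every $\bb_k$, $k\in J$, lies in the set
\[
G=\{(-p,r):p>0,\ r<\sigma_+p\}.
\]
\end{definition}

\begin{lemma}
\label{lem:admissible}
Every connected wild matrix can be made admissible by mutations and a relabeling of the indices.
\end{lemma}

\begin{proof}
We may assume \eqref{eq:wild-pair}. Mutation at $1$ and then at $2$ preserves \eqref{eq:wild-pair} and acts on each $\bb_k$ by the map $\varphi$ given by
\[
(v_1,v_2)\mapsto(v_1',v_2')=(-v_1,\,v_2-c[-v_1]_+)\mapsto(v_1'-b[-v_2']_+,\,-v_2'),
\]
where $[t]_+=\max(t,0)$. Let $L=\{(-p,r):p>0,\ r<cp\}$, which contains $G$. Put $\ell(-p,r)=\sigma_+p-r$ and $\rho=b\sigma_+-1>1$. On $L$ a direct computation gives
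\[
\varphi(-p,r)=\bigl(-(\rho^{-1}p+b\ell),\ \sigma_-p+\ell\bigr),\qquad \ell\circ\varphi=\rho\,\ell .
\]
So $\varphi$ preserves $G$, and along an orbit in $G$ both $p$ and $r$ tend to $+\infty$. At a lattice point of $L\setminus G$ we have $\ell<0$, so $p$ decreases and the orbit eventually leaves $L$.

A nonzero point outside $L$ enters $G$ in at most two steps. Indeed, if $v_1\ge0>v_2$, then $\varphi(v)=(-v_1-b|v_2|,|v_2|)\in G$. If $v_1>0$ and $v_2\ge0$, then $\varphi(v)=-v\in G$. In the remaining cases $\varphi(v)$ is of one of these two kinds.

After enough repetitions, then, every nonzero $\bb_k$ lies in $G$, with $b_{1k}\ll0$ and $b_{2k}>0$. If no $\bb_k$ vanishes we are done. Otherwise, by connectedness, there are $k,l\in J$ with $\bb_k\ne0$, $\bb_l=0$ and $b_{kl}\neq0$. Mutate at $k$. The entry $b_{12}$ becomes $b-|b_{1k}||b_{k2}|\ll0$, the vector $\bb_k$ changes sign, and for $j\in J\setminus\{k\}$ the vector $\bb_j$ becomes
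\[
\bigl(b_{1j}-|b_{1k}|\,[-b_{kj}]_+,\ \ b_{2j}+b_{2k}[b_{kj}]_+\bigr).
\]
Thus nonzero vectors remain nonzero, and $\bb_l$ becomes nonzero. Exchange the labels $1$ and $2$ and repeat.
\end{proof}

From now on $B$ is admissible and $n\ge3$. Choose $\sigma_0\in(\sigma_-,\sigma_+)$ larger than every $\sigma(\bb_k)$, and larger than $\tau(\sigma(\bb_k))$ whenever $\sigma(\bb_k)>1/b$. Let $\Sigma_0\subset\II$ be the open sector $\sigma_0<\sigma(q)<\sigma_+$, and put
\[
\CC=\{P\in\RR^n:\bar P\in\Sigma_0,\ P_k>0\text{ for all }k\in J\}.
\]
For $a\in\RR^I$ and $q\in\RR^2$, the pairing $\pair qa$ is a positive multiple of $\det(q,W(a))$, and $d_k(Ba)_k=-\pair{\bb_k}{a}$. Hence, for all $k\in J$,
\begin{equation}
\label{eq:downward}
\det(\bb_k,q)<0\ \text{ if }q\in\Sigma_0,\qquad (Ba)_k>0\ \text{ if }a\in\RR^I,\ W(a)\in\Sigma_0 .
\end{equation}

\begin{proposition}
\label{prop:clean}
If $a_J\neq0$ and $P\in\CC$ is a generic point of $a^\perp$, then $f_P=1$.
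\end{proposition}

To prove this, put $\Psi_k=\bar\vt(\hy_k)$ for $k\in J$. For generic $q\in\RR^2$, let $S(q)\subset\ZZ^n_{\ge0}$ be the semigroup generated by the vectors $a$ such that $\hy^a$ occurs in some $\Psi_k[q]$. By positivity, a vector $a\in\ZZ^n_{\geq0}$ with $a_J\ne0$ lies in $S(q)$ exactly when $\hy^a$ occurs in $\prod_{k\in J}\Psi_k[q]^{a_k}$. We need two lemmas.

\begin{lemma}
\label{lem:first-order}
If $q\in\Sigma_0$ is generic and $\hy_k\hy^{a'}$ occurs in $\Psi_k[q]$, then $\pair q{a'}\ge0$.
\end{lemma}

\begin{lemma}
\label{lem:semigroup}
Let $a_J\ne0$, and let $P$ be a generic point of $a^\perp$. If $\hy^a$ occurs in $\log f_P$, then $a\in S(\bar P)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:clean}]
If $f_P\ne1$, then some positive multiple of $a$ lies in $S(\bar P)$, by Lemma~\ref{lem:semigroup}. Each generator $e_k+a'$ of $S(\bar P)$ satisfies
\[
\pair P{e_k+a'}=d_kP_k+\pair{\bar P}{a'}>0
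\]
by Lemma~\ref{lem:first-order}. This contradicts $\pair Pa=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:first-order}]
Take a broken line contributing this monomial, and let $e=\bb_k-W(a')$ be its final local exponent. We must show that $\det(q,W(a'))\ge0$. If the line is counterclockwise, then
\[
\det(q,W(a'))=\det(e,q)-\det(\bb_k,q)>0
\]
by \eqref{eq:downward}. If it is clockwise, it stays in the left half-plane, by Lemma~\ref{lem:one-turn} and the choice of $\sigma_0$. Then $W(a')$ is a sum of vectors in that half-plane lying counterclockwise from $q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:semigroup}]
For nonzero $a\in\ZZ^n_{\ge0}$, let $X_a$ be the derivation that sends a monomial $z$ with exponent $v$ to $\pair va\,z\hy^a$. Then
\begin{equation}
\label{eq:bracket}
[X_a,X_{a'}]=\pair{Ba'}{a}X_{a+a'},\qquad X_a(\hy^{a'})=\pair{Ba'}{a}\,\hy^{a+a'} .
\end{equation}
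The wall-crossing at $P$ is $\exp\sum_a w(P,a)X_a$. Here $a$ runs over the positive vectors normal to the hyperplane through $P$, and $w(P,a)$ is a nonzero constant times $[\hy^a]\log f_P$.

For generic $q$, let $g[q]$ be the composition of the wall-crossings along a path in the fiber $\{P:\bar P=q\}$ that runs from $P_J\gg0$ to $P_J\ll0$. It is well defined up to any given degree, and only nonlocal walls contribute to it. Write $\log g[q]=\sum_{a_J\ne0}h(q,a)X_a$. Up to a given degree, the regions $P_J\gg0$ and $P_J\ll0$ contain only local walls. By consistency, $g[q']$ is therefore the conjugate of $g[q]$ by the local wall-crossing from $q$ to $q'$. By \eqref{eq:bracket} this says that
\[
H[q]=\sum_a h(q,a)\,\hy^a
\]
is a local family, with rational coefficients.

We show by induction on the degree of $a$ that if $a_J\ne0$ and $a\notin S(q)$, then $h(q,a)=0$ and $w(P,a)=0$ for every generic point $P$ of $a^\perp$ over $q$. Such points $P$ exist because $q$ is generic.

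Compute $g[q]$ along the line through $P$ with direction $-\sum_{k\in J}e_k$. It crosses each nonlocal hyperplane once. By the Baker--Campbell--Hausdorff formula, $h(q,a)-w(P,a)$ is a linear combination of products $\prod_iw(P_i,a_i)$ with at least two factors, where $\bar P_i=q$ and $\sum_i a_i=a$. Since $S(q)$ is a semigroup, these products vanish by induction. Thus
\begin{equation}
\label{eq:h=w}
h(q,a)=w(P,a)\qquad\text{whenever }a\notin S(q).
\end{equation}

Put $P_t=P+tBa\in a^\perp$ and $q_t=\bar P_t$. For all but countably many $t>0$, the point $P_t$ is a generic point of $a^\perp$ and $q_t$ is generic. Apply \eqref{eq:transport} to the monomial $\hy^a$ and the nonnegative local family $\prod_k\Psi_k^{a_k}$. The left side is zero, so every term on the right is zero. Hence $a\notin S(q_t)$. By induction, the terms of smaller degree also vanish in the same identity for $H$. With \eqref{eq:h=w} we get
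\[
w(P,a)=h(q,a)=h(q_t,a)=w(P_t,a).
\]
The multiples of $e_k$, $k\in J$, lie in $S(q)$, so $a$ is not one of them. Consequently all walls in $a^\perp$ are outgoing. Each is a closed cone that does not contain $Ba$, so it does not contain $P_t$ for large $t$. Only finitely many of them affect $w(\cdot,a)$, so $w(P_t,a)=0$ for large $t$.
\end{proof}

For a family $\Phi$ and a generic $q\in\RR^2$, let $\Phi^\infty[q]$ be the coefficientwise limit of $\Phi_Q$ as $\bar Q=q$ and all $Q_k$, $k\in J$, tend to $+\infty$. This is a local family, and it is nonnegative if $\Phi$ is. By Proposition~\ref{prop:clean},
\begin{equation}
\label{eq:vertical}
\Phi_Q=\Phi^\infty[\bar Q]\qquad\text{for generic }Q\in\CC .
\end{equation}

\begin{lemma}
\label{lem:local-theta}
Let $u\in\ZZ^n$ satisfy $\bar u\in\II$ and $u_k>c\,|b_{k2}u_1|$ for all $k\in J$. Then $\vt_u\in\UU(B)$ and $\vt_u^\infty=\bar\vt(x^u)$.
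\end{lemma}

\begin{proof}
The cluster variables obtained by mutation at $1$ and at $2$ are $x_i'=x^{g_i}(1+\hy_i)$. Since $b_{k1}>0$ for $k\in J$, their $g$-vectors are
\[
g_1=-e_1+ce_2,\qquad g_2=-e_2+\sum_{k\in J}[-b_{k2}]_+e_k .
\]
Write $\bar u=(-p,r)$, so that $0<r<cp$. Then $u=pg_1+(cp-r)g_2+\sum_{k\in J}u_k'e_k$ with all $u_k'\ge0$. By Theorem~\ref{th:ghkk}, in the initial chamber,
\[
\vt_u\le (x_1')^p(x_2')^{cp-r}\prod_{k\in J}x_k^{u'_k}.
\]
So $\vt_u$ is a Laurent polynomial there, and it involves no $y_k$ with $k\in J$. Its broken lines ending in that chamber thus bend only on local walls. Hence the local families $\vt_u^\infty$ and $\bar\vt(x^u)$ agree on the first quadrant, and therefore everywhere.
\end{proof}

\section{Proofs of main results}
\label{sec:proofs}

We now prove Lemma~\ref{lem:key} and deduce the other statements of Section~\ref{sec:intro}. By Lemma~\ref{lem:admissible} we may take $B$ admissible. Note that $\vt(x^u\hy^{-a})=y^{-a}\vt_{u-Ba}$. The last ingredient is the following.

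\begin{lemma}
\label{lem:funnel}
There are a nonempty open sector $\Sigma_1\subset\Sigma_0$ and a nonempty open cone $\Gamma\subset\RR^n_{>0}$ with the following property. Let $u,a_0\in\ZZ^n$, let $z=x^u\hy^{a_0}$ have $\bar z\ne0$, and let $q\in\Sigma_1$ be generic. Then
\[
[z]\,\vt(x^u\hy^{-a})^\infty[q]\longrightarrow\infty\qquad\text{as }|a|\to\infty,\ a\in\Gamma\cap\ZZ^n .
\]
\end{lemma}

Assuming it for the moment, we put
\[
U=\{u\in\RR^n:\bar u\in\Sigma_1,\ u_k>c\,|b_{k2}u_1|\text{ for all }k\in J\}.
\]

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $u\in U\cap\ZZ^n$. Then $\vt_u\in\UU(B)$ by Lemma~\ref{lem:local-theta}. Apply Proposition~\ref{prop:rank2} to $z=x^u$ and $\YY=\{\hy_k^{\pm1}:k\in J\}$, as \eqref{eq:downward} allows. This gives $\Sigma$, $T$, $R$ and $\FF$. Put
\[
K=\{P\in\RR^n:\bar P\in\Sigma,\ P_k\ge0\text{ for all }k\in J\}.
\]
The point $u$ lies in the interior of $K$. By Theorem~\ref{th:dense}, nontrivial walls are dense in $K$, so $K$ contains no chamber.

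Fix $N$. By Lemma~\ref{lem:funnel}, for all but finitely many $a\in\Gamma\cap\ZZ^n$ the local family $\Phi=\vt(x^u\hy^{-a})^\infty$ satisfies the hypothesis of Proposition~\ref{prop:rank2} with $C=6N$. Fix such an $a$ and put
\[
D=\vt(x^u\hy^{-a})-N\vt_u ,
\]
which is $y^{-a}$ times \eqref{eq:difference}. For each $k\in J$, averaging three of the inequalities \eqref{eq:rank2} gives $\Phi\ge NR+N(\hy_k+\hy_k^{-1})T$. By Lemma~\ref{lem:local-theta} we have $\vt_u^\infty=T+R$. With \eqref{eq:vertical} we obtain
\begin{equation}
\label{eq:inside}
D_Q\ \ge\ N(\hy_k+\hy_k^{-1}-1)\,T[\bar Q]\qquad\text{for generic }Q\in\CC\text{ and all }k\in J .
\end{equation}
In particular $D_Q\ge0$ for generic $Q\in\CC\setminus K$.

We prove that $[z]D_Q\ge0$ for all monomials $z$ and all generic $Q\notin K$, by induction on the degree of $z$. Let $v$ be the exponent of $z$. By \eqref{eq:transport} and induction, it is enough to find a generic point $Q'=Q+tv$, $t>0$, such that the segment from $Q$ to $Q'$ misses $K$ and $[z]D_{Q'}\ge0$. There are three cases.

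\smallskip
\noindent\textbf{Case 1:} the ray $Q+\RR_{\ge0}v$ misses $K$. Then $z\ne x^u$, because $u$ is interior to $K$. For large $t$, the last claim of Lemma~\ref{lem:transport} shows that $[z]D_{Q'}$ is $0$ or $1$.

\smallskip
In the other cases the ray first meets $K$ at a point $P$. Since $K$ is rational, $P$ lies on exactly one facet. We take $Q'$ just before $P$.

\smallskip
\noindent\textbf{Case 2:} $\bar P$ lies on the boundary of $\Sigma$. Then $Q'\in\CC\setminus K$, so $D_{Q'}\ge0$.

\smallskip
\noindent\textbf{Case 3:} $P\in e_k^\perp$ for some $k\in J$. Then $s=v_k>0$, and a generic point $Q''$ just beyond $P$ lies in $\CC$. For a series $F$, let $F_s$ be the sum of its terms whose exponent of $x_k$ is $s$. Crossing the wall at $P$ gives
\[
[z]D_{Q'}=[z]\bigl(f_P^{\,s}\,(D_{Q''})_s\bigr).
\]
The monomial $\hy_k$ does not involve $x_k$, so \eqref{eq:inside} yields
\[
f_P^{\,s}\,(D_{Q''})_s\ \ge\ N f_P^{\,s}\,(\hy_k+\hy_k^{-1}-1)\,T[\bar Q'']_s .
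\]
By Theorem~\ref{th:ghkk}(1), $f_P^{\,s}$ is $1+\hy_k$ times a nonnegative series. Since
\[
(1+\hy_k)(\hy_k+\hy_k^{-1}-1)=\hy_k^{-1}+\hy_k^2,
\]
the right side is nonnegative. This completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:funnel}]
Choose $\alpha\in\RR^I_{>0}$ with $W(\alpha)\in\Sigma_0$. Put $\iota=\varepsilon\sum_{k\in J}e_k$. By \eqref{eq:downward}, for small $\varepsilon>0$ we have
\begin{equation}
\label{eq:funnel1}
\bigl(B(\alpha+j)\bigr)_k>\iota_k\qquad\text{for all }k\in J\text{ and all }j\in\RR^J\text{ with }0\le j\le\iota .
\end{equation}
Also by \eqref{eq:downward}, the vector
\[
A=-\overline{B(\alpha+\iota)}=W(\alpha)-\varepsilon\sum_{k\in J}\bb_k
\]
lies strictly clockwise from $W(\alpha)$; here we use $J\neq\emptyset$. For small $\varepsilon$ it lies in $\Sigma_0$. So we can choose $\beta\in\RR^I_{>0}$ with
\begin{equation}
\label{eq:funnel2}
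\sigma_0<\sigma(W(\alpha))<\sigma(W(\beta))<\sigma(A)<\sigma_+ .
\end{equation}

Let $\Gamma$ be the cone over the open ball of radius $\delta$ about $\alpha+\iota+\beta$. Let $\Sigma_1$ be the cone over the image under $W$ of the open ball of radius $\delta$ about $\alpha$ in $\RR^I$. We take $\delta>0$ so small that $\alpha,\iota,\beta$ keep their positive entries, and the strict inequalities \eqref{eq:funnel1} and \eqref{eq:funnel2} persist, when each occurrence of $\alpha,\iota,\beta$ is moved by at most $4\delta$ and the vectors $B(\alpha+j)$ and $A$ are moved by a further $\delta$.

Now let $z$ and $q$ be given, and let $v=u+Ba_0$ be the exponent of $z$. Since $q$ is generic and $\bar v\neq0$ is integral, the half-line $q+\RR_{>0}\bar v$ crosses some rational ray of $\Sigma_1$ transversally. Write this ray as $\RR_{>0}W(\alpha_1)$ with $\alpha_1$ rational and $|\alpha_1-\alpha|<\delta$.

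Let $a\in\Gamma\cap\ZZ^n$, and write $a=ta^\circ$ with $a^\circ$ in the ball defining $\Gamma$. Decompose
\[
a+a_0=\alpha'+\iota'+\beta',\qquad \alpha',\beta'\in\ZZ^I,\quad \iota'\in\ZZ^J,
\]
by taking for $\alpha'$ a lattice point of $\RR\alpha_1$ nearest to $t\alpha_1$. For large $t$, the vectors $\alpha'/t$, $\iota'/t$, $\beta'/t$ are within $4\delta$ of $\alpha$, $\iota$, $\beta$, and $|v|/t<\delta$. Therefore:
\begin{enumerate}
\item[(a)] $(v-B(\alpha'+j))_k<-\iota'_k<0$ for all $k\in J$ and all $j\in\ZZ^J$ with $0\le j\le\iota'$;
\item[(b)] $W(\beta')$ lies in $\II$, clockwise from $\Sigma_1$, and counterclockwise from the projection of $v-B(\alpha'+\iota')$, which also lies in $\II$.
\end{enumerate}

We build a broken line in $\RR^n$ backward. Take a generic point $P$ of $(\alpha')^\perp$ such that $\bar P$ lies on the ray through $W(\alpha')$ and the coordinates $P_k$, $k\in J$, are positive and very small. The line will end at a generic point $Q=P-sv\in\CC$, with $s>0$ small, and its last piece carries $z$.

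At $P$ we undo a bend by $\hy^{\alpha'}$, which is possible by Theorem~\ref{th:dense}. The exponent becomes $v-B\alpha'$, and going backward we move in the direction of the exponent. Each time we cross a hyperplane $e_k^\perp$ with $k\in J$, we undo a bend by $\hy_k^{\iota'_k}$. By (a), all the coordinates indexed by $J$ keep decreasing, so each of these hyperplanes is crossed exactly once. Again by (a), the bend on $e_k^\perp$ has weight at least $\binom{s_k}{\iota'_k}$ for an integer $s_k>\iota'_k\geq1$, hence at least $\iota'_k$. Since the $P_k$ are very small, all these bends lie over $\Sigma_1$.

The exponent is now $v-B(\alpha'+\iota')$. By (b), the backward ray crosses $(\beta')^\perp$ over the ray through $W(\beta')$. There we undo a bend by $\hy^{\beta'}$, again using Theorem~\ref{th:dense}, and go off to infinity. The source of the resulting broken line is
\[
z\hy^{-\alpha'-\iota'-\beta'}=x^u\hy^{-a},
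\]
and its weight is at least $\iota'_3$.

A straight planar segment carrying $z$ leads from the ray through $\bar Q$ to the ray through $q$. So \eqref{eq:concatenate} and \eqref{eq:vertical} give
\[
[z]\,\vt(x^u\hy^{-a})^\infty[q]\ \ge\ [z]\,\vt(x^u\hy^{-a})_Q\ \ge\ \iota_3' ,
\]
and $\iota'_3\to\infty$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:domination}]
By Lemma~\ref{lem:key}, the chamber of each cluster contains a generic point outside $K$. A family is constant on a chamber, so \eqref{eq:difference} is nonnegative in every cluster. It is nonzero because it contains the monomial $x^{u-Ba}$ of degree zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:decomposable}]
By Theorem~\ref{th:ghkk}(5) we may use the seed of Theorem~\ref{th:domination}. Fix $u\in U\cap\ZZ^n$, and take $N=2$. For all but finitely many $a\in\Gamma\cap\ZZ^n$,
\[
\vt_{u-Ba}=y^a\vt_u+\bigl(\vt_{u-Ba}-y^a\vt_u\bigr),
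\]
and both summands are at least $y^a\vt_u$ in every cluster. Since $\Gamma$ is open and $B\ne0$, infinitely many different vectors $u-Ba$ occur. If $B$ has a reddening sequence, all theta functions lie in $\UU(B)$, and so do both summands.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
If $B$ is not mutation-finite, then it is wild and $n\ge3$, so Theorem~\ref{th:decomposable} applies.

If $n=2$, setting $y_1=y_2=1$ turns $\vt_m$ into a greedy element \cite{cgmmrsw}. It would turn a decomposition of $\vt_m$ into a decomposition of that element, and there is none \cite[Theorem~1.7]{llz1}.

In the remaining cases the chambers of the clusters are dense in $\RR^n$. For acyclic $B$, the type is finite or affine \cite{seven1}, and density is \cite[Theorem~1.1]{yurikusa}. For skew-symmetric $B$ it is \cite[Theorem~5.17]{py}; the exceptions other than $X_6$, namely once-punctured closed surfaces and $X_7$, have no reddening sequence \cite{ladkani,seven2}. Now Mandel's argument \cite{mandel} applies. The coefficient of $y^a\vt_m$ in an element of $\UU(B)$ equals the coefficient of $x^my^a$ in its expansion at any generic point sufficiently near $m$, and we can take that point in a chamber. So every positive element is a nonnegative integer combination of the functions $y^a\vt_m$, and none of these functions is decomposable.
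\end{proof}

\end{document}
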